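\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{csquotes}
\usepackage[unicode,hidelinks]{hyperref}

\newcommand{\arxiv}[1]{\href{https://arxiv.org/abs/#1}{arXiv:\,#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Tr}{Tr}

\title{Two colors avoid lines in $\F_q^n$ up to dimension $q^{2-o(1)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $q$ be a prime power and let $n\le cq^2/(\log q)^3$, where $c>0$ is a
small absolute constant. We prove that $\F_q^n$ has a $2$-coloring in which
no affine line is monochromatic, and in fact one in which every line is
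nearly balanced. Earlier constructions needed $q$ to be at least linear in
$n$. As a consequence, the lower bound for the vector space Ramsey number
$R_q(2;r)$ improves from order $rq$ to $rq^{2-o(1)}$.
\end{abstract}

\section{Introduction}

The Hales--Jewett theorem \cite{hj} implies that if $q$ is a prime power and
$n$ is large enough, then every $2$-coloring of $\F_q^n$ has a monochromatic
line. Here and below, a \emph{line} is a set $\{x+tu:t\in\F_q\}$ with
$u\ne0$. How large does $n$ have to be?

\begin{definition}[Blocking dimension]
We write $b(q)$ for the largest $n$ such that $\F_q^n$ has a $2$-coloring
with no monochromatic line.
\end{definition}

A color class of such a coloring meets every line and contains none. Finite
geometers call it a \emph{blocking set}, and the study of $b(q)$ in this
language goes back to Mazzocca and Tallini \cite{mt} and to Beutelspacher and
Eugeni \cite{be} in the 1980s. In computer science the coloring is called a
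\emph{disperser} for lines, or an \emph{extractor} if each line receives the
two colors about equally often.

The first example to try is a random coloring. There are fewer than $q^{2n}$
lines, and each is monochromatic with probability $2^{1-q}$, so
$b(q)=\Omega(q/\log q)$. Gabizon and Raz \cite{gr} gave an explicit extractor
in dimension of order $\sqrt q$. In 2013, Gabizon \cite{gabizon} found an
algebraic coloring that does better than the random one and shows that
$b(q)=\Omega(q)$; see also Bhowmick, Gabizon, L\^e, and Zuckerman \cite{bglz}.
To our knowledge this has remained the best bound. The coloring applies a
character of $\F_q$ to a polynomial of degree about $\sqrt n$, and it is
analyzed with Weil's bound, which says nothing once the degree exceeds
$\sqrt q$. So neither the probabilistic nor the algebraic argument gets past
$n\approx q$, and they leave the following open.

\begin{question}\label{q:linear}
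Is $b(q)=O(q)$? That is, does a disperser for lines require a field whose
size is at least linear in the dimension?
\end{question}

Our main result is that the answer is no, by almost a full factor of $q$.
Logarithms are natural unless a base is shown.

\begin{theorem}[Main Theorem]\label{thm:main}
There is an absolute constant $c>0$ such that $b(q)\ge cq^2/(\log q)^3$ for
every prime power $q$.
\end{theorem}

We prove a stronger statement, which allows more colors, gives an extractor,
and applies to parts of lines. For $T\subseteq\F_q$, a \emph{copy} of $T$ is a
set $\{x+tu:t\in T\}\subseteq\F_q^n$ with $u\ne0$. Lines are the case
$T=\F_q$. When $q$ is prime, $k$-term arithmetic progressions are the case
$T=\{0,\ldots,k-1\}$.

\begin{theorem}[Main Theorem, balanced form]\label{thm:balanced}
There is an absolute constant $C$ with the following property. Let $n,r\ge2$
be integers, let $0<\eps\le1$, and let $T\subseteq\F_q$ have size
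\[
k\ge Cr\eps^{-2}\sqrt{n\log n}\,\log q .
\]
Then $\F_q^n$ has an $r$-coloring in which every copy of $T$ has between
$(1-\eps)k/r$ and $(1+\eps)k/r$ points of each color.
\end{theorem}

A uniformly random coloring gives this statement with $n$ in place of
$\sqrt{n\log n}$.

We record two consequences. The first concerns the Ramsey theorem for vector
spaces of Graham, Leeb, and Rothschild \cite{glr}.

\begin{definition}[Vector space Ramsey numbers]
We write $R_q(2;r)$ for the least $n$ such that, however the one-dimensional
subspaces of $\F_q^n$ are $r$-colored, some two-dimensional subspace has all
of its one-dimensional subspaces in the same color.
\end{definition}

Bishnoi, Cames van Batenburg, and Ravi \cite{bcr} proved lower bounds that are
linear in $r$, and F\"uhrer and Taranchuk \cite{ft} obtained a bound of order
$rq$ for large $r$.

\begin{corollary}\label{cor:ramsey}
Uniformly in $q$ and $r\ge2$, we have $R_q(2;r)=\Omega(rq^2/(\log q)^3)$.
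\end{corollary}

The second concerns small sets that meet every line. The union of the
coordinate hyperplanes is such a set, and it has $\Theta(nq^{n-1})$ points when
$n\le q$. See \cite{elsholtz} for lower-order improvements over prime fields.

\begin{corollary}\label{cor:blocking}
For all $q$ and $n\ge2$, there is a set of $O(q^{n-1}\sqrt{n\log n}\,\log q)$
points that meets every line of $\F_q^n$.
\end{corollary}

So the coordinate hyperplanes do not even give the right order of magnitude in
the range $(\log q)^3\le n\le q$.

We stress that Theorem~\ref{thm:main} settles Question~\ref{q:linear} but does
not determine the order of growth of $b(q)$. We prove no new upper bound.

\section{Coloring and Proof Outline}

Our coloring follows the plan that Alweiss \cite{alweiss} used to show that
$2$-large sets of integers are sets of Bohr recurrence. He maps $\Z$ to a
\enquote{chessboard}, colors the cells of the board at random, and pulls the
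coloring back. Two facts make this work. First, the infinitely many
progressions to be handled are accounted for by a short list of sets of cells,
which he calls \emph{orbits}. Second, every orbit has many cells. The union
bound can then be taken over orbits instead of over progressions. A related
random coloring, of the values of $|x|^2$ on Euclidean space, appears in work
of Conlon and Wu \cite{cw}.

Alweiss's map to the board is a homomorphism. Ours cannot be, since a linear
map on $\F_q^n$ either collapses a line or has as many orbits as there are
lines. We will use a polynomial map $F:\F_q^n\to\F_q^m$, and regard each point
of $\F_q^m$ as a cell. The following standard observation shows that the
degrees must be fairly large.

\begin{theorem}\label{thm:chevalley}
Let $F=(f_1,\ldots,f_m)$ be a polynomial map on $\F_q^n$ with
$\deg f_i\le d_i$. If $n>\sum_i\binom{d_i+1}{2}$, then $F$ is constant on some
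line.
\end{theorem}

\begin{proof}
Chevalley's theorem \cite[Chapter~6]{ln} says that polynomials over $\F_q$ in
$n$ variables, with no constant terms and with degrees summing to less than
$n$, have a common zero $u\ne0$. Apply it to the homogeneous parts of positive
degree of all the $f_i$. Then $F(tu)=F(0)$ for every $t$.
\end{proof}

This bound is attained by a sum of norm forms, which is the construction behind
\cite{gabizon,bglz}; see also \cite{ft}. Split the variables into blocks
$y_1,\ldots,y_s$, where $y_j\in\F_q^j$. Let $N_j$ be a form of degree $j$ on
$\F_q^j$ that vanishes only at $0$, and put
\[
f=N_1(y_1)+N_2(y_2)+\cdots+N_s(y_s).
\]
If $y_j$ is the last block that moves along a line, then $f$ has degree exactly
$j$ on that line. With $s=q-1$, the values of $f$ give a coloring in dimension
$\binom q2$ with no monochromatic line, but it uses $q$ colors.

What matters for us is that $f$ has few orbits. There are roughly $q^{s^2}$
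lines, but $f$ has at most $q^{s+1}$ different restrictions to them. If each
restriction took nearly $q$ values, we could color the values of $f$ red and
blue at random and take $s$ of order $q/\log q$. However, a polynomial of large
degree can take very few values. For instance, $t^j$ takes only $1+(q-1)/j$
values when $j\mid q-1$. These small images play the role of the short periodic
orbits that Alweiss removes by a divisibility argument, and we need another way
to remove them.

We do this by using several polynomials, whose degrees on each line generate an
additive semigroup containing every integer from some point $E$ on. Products of
these polynomials then have every degree in $[E,q)$ on the line. This gives
$q-E$ linearly independent functions on the orbit, so the orbit has at least
$q-E$ cells. The degrees $j,j+1,j+2,j+4,j+8,\ldots$ would already give dimension
of order $q^2/(\log q)^4$. To save a logarithm we use the degrees $j$, $j+1$,
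and $j+\lfloor j/p\rfloor$ for small primes $p$. Any half of the primes will do,
and this lets us pack more variables into each block with a Reed--Solomon code.

\section{The Proof}

We begin with Theorem~\ref{thm:balanced}. Put $L=\sqrt{n\log n}\,\log q$, so
that the hypothesis reads $k\ge Cr\eps^{-2}L$. We will have $C\ge2$. Since
$k\le q$, the hypothesis then gives $n\le q^2$ and $r\le q$. All implied
constants are absolute and do not depend on $C$.

Let $h$ be the least positive integer with $(h+1)!\ge n$, let
$p_1<\cdots<p_{2h}$ be the first $2h$ primes, and set
\[
s=\left\lceil\sqrt{2n/h}\,\right\rceil,\qquad
\sigma=p_1+\cdots+p_{2h},\qquad E=4\sigma s .
\]
Note that $s\le n$, and that any $h$ of our primes have product at least
$(h+1)!\ge s$. As $h!<n$, we have $h\log(2h)=O(\log n)$. Chebyshev's estimate
$p_m=O(m\log(2m))$ therefore gives $\sigma=O(h\log n)=O(h\log q)$. Also
$hs\le\sqrt{2nh}+h=O(\sqrt{n\log n})$. So there is an absolute constant
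$C_0\ge1$ with
\begin{equation}\label{eq:sizes}
2h\le C_0L,\qquad hs\log q\le C_0L,\qquad E\le C_0L .
\end{equation}
We take $C=500C_0$. In particular $q\ge2h$, and we may fix distinct elements
$z_1,\ldots,z_{2h}$ of $\F_q$.

Next we choose the norm forms. For $1\le j\le d$, take
$\omega_1,\ldots,\omega_j\in\F_{q^d}$ linearly independent over $\F_q$, and let
\[
N_{j,d}(Y_1,\ldots,Y_j)=\prod_{a=0}^{d-1}
\left(\omega_1^{q^a}Y_1+\cdots+\omega_j^{q^a}Y_j\right).
\]
Raising all coefficients to the power $q$ permutes the factors, so this is a
form of degree $d$ with coefficients in $\F_q$. At a nonzero $v\in\F_q^j$, the
factors are powers of $\sum_i\omega_iv_i\ne0$, and so $N_{j,d}(v)\ne0$. This
value is the coefficient of $t^d$ in $N_{j,d}(y+tv)$. Hence, for
$y,v\in\F_q^j$, the polynomial $N_{j,d}(y+tv)\in\F_q[t]$ has degree exactly $d$
if $v\ne0$, and is constant if $v=0$.

Let $V_j$ be the space of polynomials in one variable, of degree less than $h$,
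with coefficients in $\F_q^j$. It has dimension $hj$ over $\F_q$. Each
$x_j\in V_j$ has values $x_j(z_i)\in\F_q^j$, which depend linearly on $x_j$. If
$x_j\ne0$, then fewer than $h$ of these $2h$ values are zero. The space
$V=V_1\oplus\cdots\oplus V_s$ has dimension $h\binom{s+1}{2}\ge n$, so it is
enough to color $V$ and restrict to a subspace.

For $x=(x_1,\ldots,x_s)\in V$ and $1\le i\le2h$, define
\begin{align*}
f_{i,1}(x)&=\sum_{j=1}^s N_{j,j}\bigl(x_j(z_i)\bigr),\\
f_{i,2}(x)&=\sum_{j=1}^s N_{j,j+1}\bigl(x_j(z_i)\bigr),\\
f_{i,3}(x)&=\sum_{j=1}^s N_{j,j+\lfloor j/p_i\rfloor}\bigl(x_j(z_i)\bigr).
\end{align*}
These are the coordinates of our map $F:V\to\F_q^{6h}$ to the chessboard. An
\emph{orbit} is a set of cells of the form $\{F(x+tu):t\in T\}$, where
$x,u\in V$ and $u\ne0$. Every coordinate of $F(x+tu)$ is a polynomial in $t$ of
degree at most $2s$, so the number of orbits is at most
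\begin{equation}\label{eq:count}
q^{6h(2s+1)}\le q^{18hs}.
\end{equation}

To show that orbits are large, we need a fact about integers.

\begin{claim}\label{claim:semigroup}
Let $1\le j\le s$, and let $I\subseteq\{1,\ldots,2h\}$ have size $h$. Then every
integer $e\ge E$ is a nonnegative integer combination of $j$, $j+1$, and the
numbers $j+\lfloor j/p_i\rfloor$ with $i\in I$.
\end{claim}

\begin{proof}
Let $P=\prod_{i\in I}p_i$, so that $P\ge j$. Put $a=\lfloor eP/j\rfloor$. Then
$0\le e-aj/P<1$. By the Chinese remainder theorem, there are integers
$0\le a_i<p_i$ for $i\in I$, and an integer $w$, such that
\[
\sum_{i\in I}\frac{a_i}{p_i}=\frac aP+w .
\]
Consider the integer
\[
\rho=e+wj-\sum_{i\in I}a_i\left\lfloor\frac j{p_i}\right\rfloor
=\left(e-\frac{aj}P\right)
+\sum_{i\in I}a_i\left(\frac j{p_i}-\left\lfloor\frac j{p_i}\right\rfloor\right).
\]
Since $\sum_ia_i\le\sigma-1$, the second expression shows that
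$0\le\rho\le\sigma$. The first expression shows that
\[
e'=\rho(j+1)+\sum_{i\in I}a_i\left(j+\left\lfloor\frac j{p_i}\right\rfloor\right)
\]
is congruent to $e$ modulo $j$. Finally $e'\le2j\sigma+2j\sigma\le E\le e$, so
$e-e'$ is a nonnegative multiple of $j$.
\end{proof}

\begin{claim}\label{claim:large}
Every orbit has at least $k-E$ cells.
\end{claim}

\begin{proof}
Let $S=\{F(x+tu):t\in T\}$, and let $j$ be the largest index with $u_j\ne0$.
Choose a set $I$ of $h$ indices $i$ with $u_j(z_i)\ne0$, and fix $i\in I$.
Restrict each of the three sums defining $f_{i,1},f_{i,2},f_{i,3}$ to the line
$x+tu$. The terms with index above $j$ are constant. The terms with index $j$
have degrees exactly
\[
j,\qquad j+1,\qquad j+\lfloor j/p_i\rfloor,
\]
respectively. These three expressions are strictly increasing in $j$, so the
terms with index below $j$ have smaller degree. Hence these are the degrees of
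$f_{i,1}(x+tu)$, $f_{i,2}(x+tu)$, and $f_{i,3}(x+tu)$.

Degrees add under multiplication. So by Claim~\ref{claim:semigroup}, for each
integer $e$ with $E\le e<k$ there is a monomial $M_e$ in $6h$ variables such
that $M_e(F(x+tu))\in\F_q[t]$ has degree exactly $e$. A nontrivial linear
combination of these $k-E$ polynomials is nonzero and has degree less than $k$,
so it does not vanish on all of $T$. Thus the $M_e$ are linearly independent as
functions $S\to\F_q$. The space of such functions has dimension $|S|$, and so
$|S|\ge k-E$.
\end{proof}

Now give each cell one of the $r$ colors, uniformly and independently, and give
$x\in V$ the color of the cell $F(x)$. By \eqref{eq:sizes} and the hypothesis,
$E\le\eps k/(2r)$. In particular every orbit $S$ has at least $k/2$ cells. The
number of cells of $S$ with a given color is a binomial random variable $X$ with
mean $\mu=|S|/r\ge k/(2r)$. Chernoff's inequality says that
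$\Pr(|X-\mu|>\delta\mu)\le2\exp(-\delta^2\mu/3)$ for $0<\delta\le1$. We apply it
with $\delta=\eps/2$ and sum over colors and orbits. By \eqref{eq:sizes},
\eqref{eq:count}, and the inequality $2r\le q^2$, the total probability of
failure is at most
\[
2r\,q^{18hs}\exp\left(-\frac{\eps^2k}{24r}\right)
\le\exp\left(20C_0L-\frac{500}{24}C_0L\right)<1 .
\]
Fix a coloring in which every orbit $S$ has between $(1-\eps/2)|S|/r$ and
$(1+\eps/2)|S|/r$ cells of each color.

Take any copy of $T$, with orbit $S$, and select one of its points above each
cell of $S$. By Claim~\ref{claim:large}, at most $E$ points are left over. So
the number of points of the copy with a given color is at least
\[
(1-\eps/2)\frac{k-E}r\ge(1-\eps)\frac kr
\]
and at most $(1+\eps/2)k/r+E\le(1+\eps)k/r$. This proves
Theorem~\ref{thm:balanced}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $2\le n\le c_1q^2/(\log q)^3$, where $c_1>0$ is a small constant.
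Then $n\le q^2$, and so $L\le\sqrt{2c_1}\,q\le q/(8C)$. Thus
Theorem~\ref{thm:balanced} applies with $T=\F_q$, $r=2$, and $\eps=1/2$, and
gives $b(q)\ge n$. Since $b(q)\ge1$ for every $q$, we may take $c=c_1/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ramsey}]
Let $m=b(q)+1$. Represent each one-dimensional subspace of $\F_q^m$ by its
vector whose first nonzero coordinate is $1$. The representatives with this
coordinate in position $i$ form an affine space $A_i$ of dimension at most
$b(q)$, which we $2$-color with no monochromatic line. If $U$ is a
two-dimensional subspace and $i$ is the first coordinate that is not identically
zero on $U$, then $U\cap A_i$ is a line. So $U$ receives both colors.

To use more colors we combine blocks, as in \cite{bcr}. Split the coordinates of
$\F_q^{m\lfloor r/2\rfloor}$ into blocks of size $m$, and give each block its
own pair of colors. Color a one-dimensional subspace by applying the coloring
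above to its first nonzero block. Given a two-dimensional subspace $U$, consider
the first block to which it has nonzero projection. If the projection is
injective, then $U$ receives both colors of that block. Otherwise $U$ receives a
color from that block, while the kernel receives a color from a later block.
Hence $R_q(2;r)>\lfloor r/2\rfloor(b(q)+1)$, and Theorem~\ref{thm:main} finishes
the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:blocking}]
Let $r=\lfloor q/(4CL)\rfloor$. If $r<2$, then all of $\F_q^n$ has
$O(Lq^{n-1})$ points. Otherwise, apply Theorem~\ref{thm:balanced} with $T=\F_q$
and $\eps=1/2$. Every color class meets every line, and the smallest one has at
most $q^n/r=O(Lq^{n-1})$ points.
\end{proof}

\section{Further Directions}

We do not know whether $b(q)=q^{2+o(1)}$, or even whether $b(q)$ is bounded by a
polynomial. There are two reasons why the exponent $2$ will be hard to raise.
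First, our union bound counts coefficient vectors, so it needs the degrees of
the coordinates of $F$ to sum to $O(q/\log q)$. Theorem~\ref{thm:chevalley} then
forces $n=O(q^2/(\log q)^2)$, so we are within one logarithm of the limit of
this argument. Second, Cartesian powers of the larger color class give line-free
subsets of $\F_q^N$ of density at least $2^{-N/b(q)}$ whenever $b(q)\mid N$. For
large $q$, the densest line-free sets that we know of in high dimension are
those of \cite{ft}, which have density about $q^{-2N/q^2}$. Any lower bound on
$b(q)$ of larger order than $q^2/\log q$ would improve on them.

Our coloring is explicit except for the colors of the cells. In characteristic
$2$, if balance is not required, the randomness can be replaced by the familiar
cyclotomic coset argument from the theory of BCH codes. This also recovers the
missing logarithm.

\begin{theorem}
If $q=2^e$ and $e\to\infty$, then an explicit coloring shows that
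$b(q)\ge(1-o(1))q^2/(\log_2q)^2$.
\end{theorem}

\begin{proof}
Doubling permutes the residues modulo $q-1$. Let $J\subseteq\{1,\ldots,q-2\}$
consist of the least element of each cycle of length $e$. At most
$\sum_{1\le d\le e/2}(2^d-1)<2\sqrt q$ residues lie in shorter cycles, so
$|J|=(1-o(1))q/e$. The elements of $J$ are odd, so
$n=\sum_{j\in J}j\ge|J|^2$. Color $y=(y_j)_{j\in J}\in\prod_{j\in J}\F_q^j$ by
$\Tr(f(y))\in\F_2$, where $f(y)=\sum_{j\in J}N_{j,j}(y_j)$.

On any line, $f$ restricts to $\sum_{i=0}^jc_it^i$ for some $j\in J$ with
$c_j\ne0$. Its trace is $\sum_{a=0}^{e-1}\sum_{i=0}^jc_i^{2^a}t^{2^ai}$. By the
choice of $J$, the only pair with $2^ai\equiv j\pmod{q-1}$ is $(a,i)=(0,j)$. So
after reduction modulo $t^q-t$ the coefficient of $t^j$ is $c_j$, and the trace
is not constant on the line.
\end{proof}

It would be interesting to find an explicit coloring over prime fields with
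$n/q\to\infty$. One can also ask about flats of a fixed dimension $\ell\ge2$. A
random coloring avoids monochromatic $\ell$-flats in dimension $q^{\ell-o(1)}$,
and we do not know whether this exponent can be increased, as it can for
$\ell=1$.

\end{document}
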